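\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sD}{\mathcal D}\newcommand{\sF}{\mathcal F}\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}\newcommand{\sI}{\mathcal I}\newcommand{\sJ}{\mathcal J}
\newcommand{\sL}{\mathcal L}\newcommand{\sO}{\mathcal O}\newcommand{\sQ}{\mathcal Q}
\newcommand{\sX}{\mathcal X}\newcommand{\sY}{\mathcal Y}\newcommand{\sZ}{\mathcal Z}
\newcommand{\fB}{\mathfrak B}\newcommand{\fC}{\mathfrak C}\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}\newcommand{\fS}{\mathfrak S}\newcommand{\fZ}{\mathfrak Z}
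\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\HH}{\mathbb H}
\newcommand{\GG}{\mathrm G}\newcommand{\CA}{\mathrm A}\newcommand{\CH}{\mathrm{CH}}
\newcommand{\LL}{\mathrm L}\newcommand{\Ob}{\mathit{Ob}}\newcommand{\sHom}{\mathcal Hom}
\newcommand{\vir}{\mathrm{vir}}\newcommand{\red}{\mathrm{red}}\newcommand{\spe}{\mathrm{sp}}
\newcommand{\fix}{\mathrm{fix}}\newcommand{\mov}{\mathrm{mov}}
\newcommand{\Td}{\operatorname{Td}}\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\se}{\sqrt e}\newcommand{\ke}{\mathfrak e}

\begin{document}

\title[Riemann-Roch for quadratic obstruction theories]{Virtual Equivariant Riemann-Roch Formula for Quadratic Obstruction Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the virtual equivariant Riemann-Roch formula of Ravi and Sreedhar to a class of obstruction theories which contains the perfect ones, the almost perfect ones, and the symmetric ones arising from Calabi-Yau fourfolds. No embedding, global resolution or smooth base is needed. Over $\C$ we also prove the formula at every semisimple element of the group, for actions which need not be proper.
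\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A moduli space with a perfect obstruction theory has a virtual fundamental class in its Chow group \cite{LT,BF} and a virtual structure sheaf in its Grothendieck group \cite{Le}. Kontsevich \cite{Ko} proposed that they are related by the Riemann-Roch formula of a smooth variety, with the tangent bundle replaced by the virtual one. This was proved for dg-manifolds in \cite{CK} and for schemes in \cite{FG}. Ravi and Sreedhar \cite[Theorem 1.1]{RS} obtained the equivariant formula
\begin{equation}\label{eq:RS}
\tau^G_X(\sO^\vir)=\Td^G(T^\vir)\cap[X]^\vir
\end{equation}
for a morphism $X\to Y$ of $G$-schemes with an equivariant perfect obstruction theory. They assume that $Y$ is smooth, that the obstruction theory has a global resolution, and that $X$ embeds equivariantly in a smooth scheme, which must be quasi-projective if $G$ is disconnected.

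Two further kinds of virtual classes are now in use. Almost perfect obstruction theories \cite{KS} are perfect only locally, and they come with no virtual tangent bundle. Savvas \cite{Sa} extended \eqref{eq:RS} to them. His formula for the Todd class requires an embedding and a global presentation, and he asked for one under weaker conditions. Moduli of sheaves on Calabi-Yau fourfolds have self-dual obstruction theories with three terms. Oh and Thomas \cite{OT} constructed their virtual classes and proved a Riemann-Roch formula for quasi-projective moduli schemes.

We treat these cases together. A \emph{quadratic obstruction theory} (Definition \ref{defn:qot}) maps the intrinsic normal cone isotropically to a sheaf $\sQ$ which is locally $I^\perp/I$, for an isotropic subsheaf $I$ of a quadratic bundle. No global complex is part of the data. An orientation of $\sQ$ yields a virtual fundamental class, and a \emph{spin$^c$ structure} (Definition \ref{defn:spinc}) yields a virtual structure sheaf. Below, $\CH_*$ and $\tau$ are the rational Chow groups and the Riemann-Roch map of \S\ref{sec:chow}. For a quotient stack $[X/G]$ they are the $\CH_*^G(X)_\Q$ and $\tau^G_X$ of Edidin and Graham.

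\begin{thm}[see Theorem \ref{thm:main}]\label{intro:main}
Let $f:\sX\to\sY$ be a morphism of Deligne-Mumford type between algebraic stacks of finite type over a field of characteristic $\neq2$. Let $\sQ$ be a quadratic obstruction theory for $f$ with a spin$^c$ structure $M$, and let $f^!$ denote the associated virtual pullbacks. Then for all $\alpha\in\GG_0(\sY)$,
\[
\tau_\sX(f^!\alpha)=\Td(\sQ,M)\cap f^!\tau_\sY(\alpha)\quad\text{in }\CH_*(\sX),
\]
where $\Td(\sQ,M)$ is the operator given by \eqref{eq:Theta} and \eqref{eq:Td}. If $\sY$ is smooth, then
\[
\tau_\sX(\sO^\vir)=\Td(\sQ,M)\cdot f^*\Td(T_\sY)\cap[\sX]^\vir .
\]
\end{thm}

\begin{cor}[see Corollary \ref{cor:cases}]\label{intro:cases}
The formulas of Theorem \ref{intro:main} hold in the following cases.
\begin{enumerate}
\item For every perfect obstruction theory $E^\bullet$, over any field, with Todd class $\Td(E^{\bullet\vee})$.
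\item For every almost perfect obstruction theory, over any field. The Todd class is that of the tangent sheaf minus the obstruction sheaf, computed on blow-ups where both are perfect.
\item For every oriented isotropic symmetric obstruction theory $E^\bullet$ of amplitude $[-2,0]$ and even rank, in characteristic $\ne2$, with Todd class $\Td(E^{\bullet\vee})^{1/2}$. Here $\sO^\vir$ lives on a canonical $\mu_2$-gerbe over $\sX$, which has the same Chow groups as $\sX$.
\end{enumerate}
\end{cor}

Part (1) contains \eqref{eq:RS} and removes the assumptions listed above. Part (2) supplies the unconditional Todd class asked for in \cite{Sa}. Part (3) takes the Oh-Thomas formula to stacks, to all linear algebraic groups, and to virtual pullbacks.

The map $\tau^G_X$ only sees equivariant $K$-theory near the identity of $G$. Over $\C$, each semisimple $g\in G$, with centralizer $Z_g$, has its own Riemann-Roch map $\tau^g_X:\GG_0(G,X)\to\CH_*^{Z_g}(X^g)_\C$. Our second goal is the virtual formula for all of these maps.

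\begin{thm}[see Theorem \ref{thm:fixed}]\label{intro:fixed}
Let $f:X\to Y$ be a $G$-morphism of separated algebraic spaces of finite type over $\C$, with an equivariant quadratic obstruction theory $\sQ$ and spin$^c$ structure $M$. For semisimple $g\in G$, the fixed part of $\sQ$ is an orientable quadratic obstruction theory for $f^g:X^g\to Y^g$, and for all $\alpha\in\GG_0(G,Y)$,
\[
\tau^g_X(f^!\alpha)=\Td^g(\sQ,M)\cap(f^g)^!\tau^g_Y(\alpha).
\]
\end{thm}

For a proper action, the $\tau^g_X$ are the components of the Riemann-Roch isomorphism to the Chow group of the inertia. The theorem then determines $\sO^\vir$ in $\GG_0(G,X)_\C$. It extends the virtual Kawasaki formula of \cite[Corollary 1.4]{RS} (see also \cite{To}) to the obstruction theories of Calabi-Yau fourfolds.

The results have some limits. In characteristic $2$ we treat only cases (1) and (2). If $\sX$ is neither a quotient nor a Deligne-Mumford stack, equality in $\CH_*(\sX)$ means equality on every Deligne-Mumford stack smooth over $\sX$. We do not prove an analogue of Theorem \ref{intro:fixed} for stacks that are not quotients.

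We now describe the work on which the proofs draw. Khan \cite{Kh19,Kh22} constructed $\tau$ for Artin stacks and proved Kontsevich's formula for quasi-smooth derived stacks. We use his map throughout, and case (1) is close to his theorem. The main new content lies in the remaining cases, where no vector bundle stack is available. Spinor complexes of isotropic sections appear in \cite{PV}, and in the fourfold setting in \cite{KR}. Kuhn \cite{Ku} used isotropic reductions to define spin structures on self-dual complexes, their gerbe, and a virtual structure sheaf on it. Section \ref{sec:sheaf} carries out such a construction when only $\sQ$ is global, in the manner of \cite{KS}. Defining a Gysin map one cycle at a time is an idea of Chang and Li \cite{CL}. Fixed obstruction theories come from \cite{GP}. For torus localization see also \cite{Qu,OT}, and \cite{AKLPR} for a version without global resolutions.

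\subsubsection*{\bf Outline of the paper}
Section \ref{sec:prelim} collects facts on Chow groups and spinor modules. Section \ref{sec:qot} constructs the virtual classes and the Todd class. Its main point is that every integral substack of the normal cone is controlled, after a blow-up, by a global quadratic bundle. Theorem \ref{intro:main} is proved in Section \ref{sec:main} and Theorem \ref{intro:fixed} in Section \ref{sec:fixed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
We work over a field $k$, of characteristic $\ne2$ unless stated otherwise. Stacks are algebraic, quasi-separated and of finite type over $k$. Deligne-Mumford (DM) stacks have separated diagonal, and $G$ is a linear algebraic group. A subscript denotes base change. We identify a vector bundle with its total space, and put $[S]=[S^+]-[S^-]$ for a $\mathbb Z/2$-graded sheaf $S$. The Grothendieck group of coherent sheaves is $\GG_0$. We use its d\'evissage and localization theorems and its invariance under affine bundles.

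For $f:\sX\to\sY$ of DM type, $\fC_f\subset\fN_f$ are the intrinsic normal cone and normal sheaf. The deformation to the normal cone $\fM_f\to\sY\times\mathbb A^1$ is flat over $\mathbb A^1=\Spec k[t]$, is an isomorphism over $t\neq0$, and has special fibre $i:\fC_f\to\fM_f$ \cite{Kr,Ma}.

\subsection{Chow groups and the Riemann-Roch map}\label{sec:chow}
Let $\CA_n(\sZ)=H^{\rm BM}_{2n}(\sZ,\Q(n))$ be the motivic Borel-Moore homology of a stack $\sZ$ \cite{Kh19}, and put $\CA_*=\prod_n\CA_n$. Motivic Borel-Moore homology computes higher Chow groups on varieties and satisfies smooth descent, localization and homotopy invariance. It has proper representable pushforwards, lci pullbacks and Chern classes of perfect complexes, with the usual base change and projection formulas.

\begin{thm}[Khan {\cite[\S3.5]{Kh19}, \cite[\S6]{Kh22}}]\label{thm:khan}
There are homomorphisms $\tau_\sZ:\GG_0(\sZ)\to\CA_*(\sZ)$, with $\tau_{\Spec k}(\sO)=1$, such that:
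\begin{enumerate}
\item $\tau\circ p_*=p_*\circ\tau$ for $p$ proper and representable;
\item $\tau(u^*\alpha)=\Td(T_u)\cap u^*\tau(\alpha)$ for $u$ lci with tangent complex $T_u$;
\item $\tau([P]\cdot\alpha)=\ch(P)\cap\tau(\alpha)$ for a perfect complex $P$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:cycles}
Suppose that every integral closed substack of $\sZ$ has a dense open substack which is a gerbe, banded by a vector bundle, over a DM stack. Then $\CA_n(\sZ)$ is the space of rational $n$-cycles modulo divisors of rational functions on integral closed substacks of dimension $n+1$.
\end{lem}

\begin{proof}
After shrinking, such an open substack is a gerbe over a variety, with function field $\kappa$ say. Pullback from the variety is bijective on Borel-Moore homology, since descent reduces this to $B\mathbb G_a^r$ and to $B\Gamma$ with $\Gamma$ finite. Consider the spectral sequence of the filtration by dimension of support. A substack of dimension $p$ contributes $\CH^{p-n}(\kappa,m)_\Q$ to $H^{\rm BM}_{2n+m}(\sZ,\Q(n))$, and this vanishes unless $0\le p-n\le m$. So $\CA_n(\sZ)$ is the cokernel of the differential $\bigoplus_{p=n+1}\kappa^\times\otimes\Q\to\bigoplus_{p=n}\Q$. Pulling back to a smooth atlas shows that it is the divisor map.
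\end{proof}

In particular $\CA_*$ is the usual rational Chow group on DM stacks. In the spirit of \cite{KP21} we set
\[
\CH_n(\sX)=\varprojlim_{u:X\to\sX}\CA_{n+\dim u}(X),\qquad\CH_*=\prod_n\CH_n,
\]
where the limit is over DM stacks smooth over $\sX$ and smooth maps between them. We suppress the restriction map $\CA_*(\sX)\to\CH_*(\sX)$, which is bijective for DM stacks.

For $\sX=[X/G]$, the double fibration argument of \cite{EG98} identifies both groups with $\CH^G_*(X)_\Q$. Under this identification $\tau_\sX$ is the map $\tau^G_X$ of \cite{EG00,RS}. Indeed, by (2) it is enough to compare them on the algebraic spaces $X\times^GU$. There $\GG_0\otimes\Q$ is spanned, by de Jong's theorem, by pushforwards of structure sheaves of regular quasi-projective varieties, and (1) and (2) determine $\tau$ on these.

There are specialization maps $\spe_f:\GG_0(\sY)\to\GG_0(\fC_f)$ and $\spe_f:\CA_*(\sY)\to\CA_*(\fC_f)$, which commute with smooth base change and Chern classes \cite{Qu,Kh19}. In both theories $\spe_f(\alpha)=i^*\tilde\alpha$ whenever $\tilde\alpha$ is a class on $\fM_f$ extending the pullback of $\alpha$ to $\sY\times\mathbb G_m$. In $\GG_0$ such an extension always exists.

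\subsection{Spinor modules and square root Euler classes}
A \emph{quadratic bundle} is a vector bundle $V$ of even rank $2n$ with a nondegenerate quadratic form $q$. The pairing $\langle v,w\rangle=q(v+w)-q(v)-q(w)$ identifies $V$ with $V^\vee$, and $h^*$ is the adjoint of a linear map $h$. A \emph{spinor module} is a $\mathbb Z/2$-graded vector bundle $S$ of rank $2^n$ on which $V$ acts by odd operators with $v^2=q(v)$. Spinor modules exist \'etale locally, any two differ by a graded line bundle, and their automorphisms are the units. An \emph{orientation} of $V$ is a local isomorphism class of spinor modules. A Lagrangian $K$ is positive if $S/KS$ is even.

Let $\sL_S^{-1}$ be the line bundle of bilinear forms $\beta$ on $S$ with $\beta(vm,m')=\beta(m,vm')$. For an isotropic subbundle $K\subset V$, the quotient $S/KS$ is a spinor module for $K^\perp/K$, and
\begin{equation}\label{eq:red}
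[S^\vee]=\lambda_{-1}(K^\vee)\,[(S/KS)^\vee],\qquad \sL_S\cong\sL_{S/KS}\otimes\det K .
\end{equation}
The first formula comes from the filtration by the $K^jS$. For the second, send $\beta\otimes k_1\wedge\dots\wedge k_r$ to $\beta(m,k_1\epsilon\cdots k_r\epsilon\,m')$, where $\epsilon$ is the grading operator. This isomorphism is transitive in $K$. Put
\[
\theta(S)=\Td(V)^{-1/2}\exp(-c_1(\sL_S)/2).
\]
The Edidin-Graham class $\se(V)$ of an oriented quadratic bundle \cite{EG95} satisfies $\se(V)=e(K)\se(K^\perp/K)$ and is $\pm1$ in rank zero. We have
\begin{equation}\label{eq:theta}
\theta(S)=\Td(K)^{-1}\theta(S/KS),\qquad \ch[S^\vee]=\theta(S)\,\se(V).
\end{equation}
The first identity follows from $\Td(K)=\Td(K\oplus K^\vee)^{1/2}e^{c_1(K)/2}$. For the second, pull back to the bundle of Lagrangians and use \eqref{eq:red} to reduce to rank zero.

Let $s$ be a section of $V$ on a stack $Z$, with $q(s)=0$ and zero locus $Z_0$. For a coherent sheaf $\sG$, multiplication by $s$ makes $\sHom(S,\sG)$ a $2$-periodic complex. Its cohomology is a sheaf on $Z_0$, because $\langle v,s\rangle=vs+sv$ is null-homotopic. The class of the cohomology defines
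\[
\ke(S,s):\GG_0(Z)\to\GG_0(Z_0).
\]
By the two hypercohomology spectral sequences, $\ke(S,s)$ commutes with proper representable pushforward.

We shall often meet the following situation.
\begin{itemize}
\item[$(*)$] $K\subset V$ is an isotropic subbundle on a stack $\bar Z$, and $\bar s$ is an isotropic section of $K^\perp/K$. The map $r:Z\to\bar Z$ is the $K$-torsor of lifts of $\bar s$ to $K^\perp$, and $s$ is the universal lift.
\end{itemize}
In this situation the natural map
\begin{equation}\label{eq:koszul}
\sHom(S/KS,\sG)\to r_*\sHom(S,r^*\sG)
\end{equation}
is a quasi-isomorphism. Indeed, locally $Z=K\times\bar Z$ and $S=\Lambda K\otimes S/KS$, so the target is the source tensored with the Koszul resolution $\Lambda K^\vee\otimes\Sym K^\vee$ of $\sO$.

The next lemma describes the localized class of Oh and Thomas \cite{OT}, in the form given by Kiem and Park \cite{KP20}. We recall the proof.

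\begin{lem}\label{lem:euler}
For $Z$ a DM stack and $V$ oriented, there are maps $\se(V,s):\CA_*(Z)\to\CA_{*-n}(Z_0)$ which commute with proper representable pushforward, smooth pullback and Chern classes, and satisfy the following.
\begin{enumerate}
\item If $s$ lies in an isotropic subbundle $K$, then $\se(V,s)=\se(K^\perp/K)\cap e(K,s)$, where $e(K,s)$ is the localized top Chern class.
\item In situation $(*)$, $\se(V,s)\circ r^*=\se(K^\perp/K,\bar s)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the blow-up $\tilde Z$ of $Z_0$, with exceptional divisor $\Delta$, the section $s$ lies in an isotropic line subbundle $\sO(\Delta)\subset V$. For an integral cycle in $Z_0$, define $\se(V,s)$ by (1) with $K=0$. For any other integral cycle, apply (1) with $K=\sO(\Delta)$ to its strict transform and push forward. This commutes with pushforward of cycles, and the excess intersection formula gives (1) in general.

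Cycles and rational equivalences lift to $Z_0\sqcup\tilde Z$, where (1) applies. This gives invariance under rational equivalence and the other compatibilities. In (2) we may likewise assume that $\bar s$ lies in an isotropic subbundle $K'/K$. By (1), the claim is then the standard identity $e(K',s)r^*=e(K'/K,\bar s)$.
\end{proof}

\begin{lem}\label{lem:bundleRR}
For a DM stack $Z$ and $\beta\in\GG_0(Z)$, we have $\tau(\ke(S,s)\beta)=\theta(S)\cap\se(V,s)\tau(\beta)$.
\end{lem}

\begin{proof}
The group $\GG_0(Z)$ is generated by pushforwards from $Z_0$ and $\tilde Z$, so it suffices to treat these two stacks. On $Z_0$, the map $\ke(S,s)$ is multiplication by $[S^\vee]$, and \eqref{eq:theta} applies.

On $\tilde Z$ put $K=\sO(\Delta)$. The complex $\sHom(S,\sG)$ has the subobject $(S/KS)^\vee\otimes\sG$, with quotient $(S/KS)^\vee\otimes\sG(-\Delta)$ in the opposite parity. Its differential is the natural map from the quotient to the subobject. Hence $\ke(S,s)\beta=[(S/KS)^\vee]\cdot i_\Delta^*\beta$. By Theorem \ref{thm:khan} and \eqref{eq:theta}, $\tau$ sends this class to
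\[
\theta(S/KS)\,\se(K^\perp/K)\Td(K)^{-1}\cap i_\Delta^*\tau(\beta)=\theta(S)\cap\se(V,s)\tau(\beta).\qedhere
\]
\end{proof}

\section{Quadratic obstruction theories and virtual classes}\label{sec:qot}

Fix $f:\sX\to\sY$ of DM type, and write $\fC\subset\fN$ for $\fC_f\subset\fN_f$.

\subsection{Quadratic obstruction theories}
Let $V$ be a quadratic bundle on a scheme $U$, and let $I\subset V$ be a coherent subsheaf on which $q$ vanishes. Put $I^\perp=\Spec\Sym(V^\vee/I)\subset V$. For an affine $U$-scheme $U'$, let $I_{U'}$ be the image in $V_{U'}$ of the pullback of $I$. Then
\[
\sH(V,I)(U')=I^\perp(U')/I_{U'}
\]
is a sheaf of $\sO$-modules on the big \'etale site, with a quadratic form $q$.

A \emph{quadratic sheaf} on $\sX$ is a sheaf of $\sO$-modules $\sQ$ on the big \'etale site, with a quadratic form, which has charts smooth locally. Here a \emph{chart} over $U\to\sX$ is a pair $(V,I)$ with an isomorphism $\sH(V,I)\cong\sQ_U$ preserving the forms.

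If $K\subset I$ is a subbundle of $V$, then $(K^\perp/K,I/K)$ is again a chart. A \emph{reduction} is the passage to this chart, followed by an isomorphism of charts. A chart is \emph{minimal} at $x\in U$ if $I$ has zero image in the fibre $V_x$. Near $x$ every chart reduces to a minimal one: lift a basis of that image to $I$, and let $K$ be the span of the lifts.

\begin{lem}\label{lem:lift}
Two charts which are minimal at $x$ are isomorphic near $x$.
\end{lem}

\begin{proof}
Let $U$ be affine and let $\varphi:\sH(V,I)\to\sH(V',I')$ be the given isomorphism. Apply $\varphi$ to the universal point of $I^\perp$, which is defined over $\Sym(V^\vee/I)$. Since $\varphi$ commutes with scalars, the result is homogeneous of degree one. So it is represented by an element of $V'\otimes V^\vee/I$. Any lift $h:V\to V'$ maps $I^\perp$ to $I'^\perp$ and induces $\varphi$. By minimality, $h$ is invertible near $x$.

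The form $q'\circ h-q$ vanishes on the scheme $I^\perp$. Hence it equals $\langle v,Av\rangle$ for some $A:V\to I$, and then $q'(hv)=q(v+Av)$. Near $x$, the map $1+A$ is invertible and induces the identity on $\sH(V,I)$. After replacing $h$ by $h(1+A)^{-1}$, it is an isometry. We have $h(I)\subset I'$ because $\varphi(0)=0$. Finally $h(I^\perp)\subset I'^\perp$ gives $h^{-1}(I')=h^*(I')\subset I$.
\end{proof}

Thus any two charts are locally joined by a \emph{chain}, that is, a sequence of reductions and inverse reductions.

\begin{defn}\label{defn:qot}
A \emph{quadratic obstruction theory} for $f$ is a quadratic sheaf $\sQ$ with a morphism $\phi:\fN\to\sQ$ such that:
\begin{enumerate}
\item smooth locally there are a chart $(V,I)$ and a presentation $\fN=[N/T]$ as an abelian cone stack, for which $\phi$ is induced by a linear closed immersion $N\subset I^\perp$ and $I$ is the image of $T\to V$;
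\item $q\circ\phi$ vanishes on $\fC$.
\end{enumerate}
Its virtual dimension is $\operatorname{rk}T-\frac12\operatorname{rk}V$. An \emph{orientation} is a functorial choice of orientations of the geometric fibres $\sQ_x$ which locally comes from an orientation of $V$. An \emph{equivariant} theory for $X\to Y$ is a theory for $[X/G]\to[Y/G]$.
\end{defn}

Condition (1) passes along a reduction in both directions: locally, divide $N$ and $T$ by $K$, or add $K$ to both. So it holds locally in every chart. The map $\phi$ is injective on local isomorphism classes. Write $\fC=[C/T]$. The cones $C\subset N$ depend only on the chart, being the preimages in $I^\perp$ of $\phi(\fC)$ and $\phi(\fN)$.

\begin{exm}\label{ex:hyp}
A perfect or almost perfect obstruction theory gives a coherent sheaf $\Ob$ and a map $\fN\to\Ob$. Locally this map comes from a closed immersion $\fN\subset[O/T]$ with $\Ob=\operatorname{coker}(T\to O)$. Put $\sQ(U')=\Ob_{U'}\oplus\operatorname{Hom}(\Ob_{U'},\sO_{U'})$, with the evaluation form. It has the charts $V=O\oplus O^\vee$, $I=\ker(O\to\Ob)$. We call such theories and charts \emph{hyperbolic}.
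\end{exm}

\begin{exm}\label{ex:sym}
Let $E^\bullet\to\LL_f$ be a symmetric obstruction theory of amplitude $[-2,0]$ and even rank \cite[\S1]{Pa}. On quasi-projective schemes over $\sX$, the complex $E^{\bullet\vee}$ has self-dual resolutions $T\to V\to T^\vee$ \cite[Proposition 4.1]{OT}. Then $h^1/h^0(E^{\bullet\vee})=[I^\perp/T]$, where $I$ is the image of $T$. Let $\sQ$ be the sheaf of isomorphism classes of this stack. Condition (2) is the isotropic condition of \cite{Pa}, and an orientation of $E^\bullet$ orients $\sQ$.
\end{exm}

\subsection{Saturations}
A \emph{saturation} over $W\to\sX$ is a subsheaf $\sJ\subset\sQ_W$ which in charts has the form $J/I$, for an isotropic subbundle $J$ of $V$ with $I\subset J\subset N$. This condition is preserved by chains. A saturation determines the following global objects on $W$:
\begin{itemize}
\item the quadratic bundle $\bar V=\sJ^\perp/\sJ$, locally $J^\perp/J$, with tautological section $s$ on its total space;
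\item the vector bundle stack $\fB=\phi^{-1}(\sJ)\subset\fN_W$, locally $[J/T]$;
\item the tangent complex $B$ of $\fB\to W$ along the zero section, locally $T\to J$ in degrees $-1,0$.
\end{itemize}
A closed substack $\bar Z\subset\bar V$ is \emph{admissible} if, in charts, its preimage $Z\subset J^\perp$ lies in $C$. The $[Z/T]$ then form a closed substack $\fZ\subset\fC_W$, and the projection
\[
\rho:\fZ\to\bar Z
\]
is a $\fB$-torsor. So $\rho$ is smooth and $T_\rho$ is the pullback of $B$. For $p:W\to\sX$ proper, we also write $p_*$ for pushforward from $\fZ$ to $\fC$.

If $\sJ_1\subset\sJ$ are saturations, then $K=\sJ/\sJ_1$ is an isotropic subbundle of $\bar V_1$ and $\fB\to K$ is a $\fB_1$-torsor. Hence
\begin{equation}\label{eq:nested}
\bar V=K^\perp/K,\qquad [B]=[B_1]+[K].
\end{equation}
On an integral stack, a saturation is \emph{minimal} if it vanishes on a dense open substack. A minimal saturation is contained in every other one.

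\begin{lem}\label{lem:model}
\begin{enumerate}
\item Every integral $W\to\sX$ has a proper representable birational model $\tilde W\to W$ with a minimal saturation. Any dominant map to $W$ from an integral stack with a minimal saturation factors through $\tilde W$.
\item Let $\sJ$ be minimal on $W$. Every integral closed $\fZ\subset\fC_W$ dominating $W$ comes from an admissible $\bar Z$. Over a dense open substack of $W$, the map $\rho$ is a gerbe banded by a vector bundle.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W^\circ$ be the dense open substack where $I$ is a subbundle. In a chart, take the closure of the section which $I$ defines over $W^\circ$ in the Grassmannian of $V$. The tautological subbundle is a saturation there, since the conditions on $J$ are closed. These closures have the stated universal property, so they glue. This proves (1).

In (2), the preimage $Z\subset C$ of $\fZ$ is reduced and its part over $W^\circ$ is dense. Over $W^\circ$ the map $T\to J$ is onto, so $Z$ lies in $J^\perp$ and is $J$-invariant. By density this holds everywhere, and $Z$ descends to $J^\perp/J$. Over $W^\circ$, the stack $\fB$ is the classifying stack of $\ker(T\to J)$.
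\end{proof}

Given an integral closed $\fZ_0\subset\fC$, apply (1) to the closure of its image in $\sX$, and apply (2) to its strict transform. We call the resulting triple $(W,\sJ,\bar Z)$ the \emph{standard model} of $\fZ_0$. The map $\fZ\to\fZ_0$ is proper and birational.

Put $\fC'=\fC\times_\sX\sX_\red$. A coherent sheaf $\sF$ on $\fC'$ is \emph{coarse} if, for every smooth map $P\to\fC'$ from a scheme, the automorphisms of this map over $\sX$ act trivially on $\sF_P$. Coarse sheaves are closed under sums, subsheaves and quotients.

\begin{lem}\label{lem:devissage}
\begin{enumerate}
\item $\GG_0(\fC)$ is the Grothendieck group of coarse sheaves.
\item It is generated by the classes $p_*\rho^*\beta$, where $\beta\in\GG_0(\bar Z)$ and $(W,\sJ,\bar Z)$ is a standard model. Each $W$ may be replaced by any proper representable birational model, and $\bar Z$ by its strict transform.
\end{enumerate}
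\end{lem}

\begin{proof}
A nonzero module with an action of a vector group has nonzero invariants. So, on an open substack where $\rho$ is a gerbe, every coherent sheaf has a finite filtration whose quotients are pulled back along $\rho$. Part (2) follows by localization and noetherian induction.

A nonzero coherent sheaf on $\fC$ has a nonzero subsheaf which is torsion free on an integral substack. By the first paragraph we can choose it to be generically a pullback along $\rho$. Being torsion free, it is then coarse. So every coherent sheaf has a finite filtration with coarse quotients, and (1) follows by d\'evissage.
\end{proof}

\subsection{Virtual structure sheaf}\label{sec:sheaf}
A \emph{spinor chart} is a chart with a spinor module $S$ for $V$. Its reduction along $K$ has spinor module $S/KS$. Reductions induce isomorphisms on $S/IS$, a sheaf whose fibres are spinor modules for the $\sQ_x$.

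Take a spinor chart over a scheme $U$ smooth over $\sX_\red$, and let $\sF$ be coarse. Locally $C\to\sQ$ lifts to a smooth map $C\to\fC'$, and any two lifts are locally isomorphic. By coarseness the pullback $\sF_C$ is canonical, and it is functorial for maps over $\sQ$ between such cones. Define
\[
\HH_S(\sF)=H\bigl(\sHom(S,\sF_C),s\bigr),
\]
where $s$ is the tautological section on $C$. This is a graded coherent sheaf on $U$. By \eqref{eq:koszul}, a reduction $\pi$ induces an isomorphism $\pi^*$ of these sheaves. The next proposition allows us to glue them.

\begin{prop}\label{prop:loops}
Consider a chain from a spinor chart $(V,I,S)$ to itself. Locally there is a unit $\lambda$ such that the chain acts on $S/IS$ and on every $\HH_S(\sF)$ as the automorphism $\lambda\cdot\mathrm{id}_S$ does.
\end{prop}

\begin{proof}
We work near a point $x$. Call two chains \emph{equivalent} if they have the same effect on these sheaves.

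Step 1: Let $\pi_1,\pi_2$ be reductions of $(V',I',S')$ along $K_1,K_2$, with targets $(V_j,I_j,S_j)$. Let $L\subset V'$ be an isotropic subbundle which pairs perfectly with both $K_j$. We claim that $\pi_2\pi_1^{-1}$ is equivalent to an isomorphism of spinor charts whose isometry is $V_1\cong L^\perp/L\cong V_2$. The two identifications are made through $L^\perp\cap K_j^\perp$.

Put $S_L=\{m\in S':Lm=0\}$ and $C_L=C'\cap L^\perp$. Since $V'=K_j\oplus L^\perp$, the map $\pi_j$ restricts to isomorphisms $C_L\to C_j$, $I'\cap L^\perp\to I_j$ and $I'^\perp\cap L^\perp\to I_j^\perp$. It also gives an isomorphism $S_L\to S_j$ of spinor modules for $L^\perp/L$. We obtain an isomorphism $\psi$ of spinor charts with $\psi\pi_1=\pi_2$ on $C_L$ and on $S_L$.

As $S_L$ surjects onto $S'/I'S'$, the same equation holds on that quotient. Restriction to $\sHom(S_L,\sF_{C_L})$ is a chain map whose composite with $\pi_1^*$ is an isomorphism, so it is a quasi-isomorphism. It equalizes $\pi_1^*\psi^*$ and $\pi_2^*$, which proves the claim.

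Step 2: Choose a minimal reduction of each chart in the chain. Two minimal reductions of one chart satisfy $K_{1,x}=K_{2,x}$. So an isotropic $L$ dual to $K_1$ is also dual to $K_2$ near $x$. By Step 1, we may assume that the chart is minimal and that the chain is an automorphism. Its isometry $h$ preserves $I$ and induces the identity on $\sQ$, and $h_x=1$.

Step 3: We show that
\begin{equation}\label{eq:cayley}
h=(1+\delta+\tfrac12\delta\delta^*)(1+\delta^*)^{-1}\quad\text{for some }\delta:V\to I.
\end{equation}
Evaluation on the universal point of $I^\perp$ gives $h-1=A_1+A_2^*$ with $A_j:V\to I$. Maps of this form are stable under right multiplication by $(h+1)^{-1}$, because its adjoint is a polynomial in $h$ and so preserves $I$. Thus $\xi=(h-1)(h+1)^{-1}$ has this form. As $\xi^*=-\xi$, we get $\xi=P-P^*$ with $P:V\to I$.

Since $I$ is isotropic, $P^*P=0$ and $1-\xi=(1+P^*)(1-P)$. Therefore
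\[
h=2(1-\xi)^{-1}-1=2(1-P)^{-1}(1+P^*)^{-1}-1 .
\]
Put $\delta=2P(1-P)^{-1}$, so that $1+\delta/2=(1-P)^{-1}$ and $1+\delta=(1+P)(1-P)^{-1}$. Then $h(1+\delta^*)=2(1+\delta/2)(1+\delta^*/2)-1-\delta^*$, which is \eqref{eq:cayley}.

Step 4: Let $V'=V^{\oplus3}$, with $q'(v,a,b)=q(v)+\langle a,b\rangle$, and let $I'=I\oplus V\oplus0$. The subbundle $K_\delta=\{(-\delta a,a,0)\}$ lies in $I'$, and $K_\delta^\perp=\{b=\delta^*v\}$. The map $\pi_\delta(v,a,b)=v+\delta a$ reduces $(V',I')$ to $(V,I)$, and it induces the same map on $\sH(V',I')$ as $\pi_0$ does. Choose $S'$ with $S'/K_0S'=S$.

We apply Step 1 to $\pi_\delta\pi_0^{-1}$ twice. With $L=\{(0,0,b)\}$, the isometry is the identity. With $L=\{(-b,-b/2,b)\}$, we have $L^\perp=\{a=v+b/2\}$, and $v+b$ identifies $L^\perp/L$ with $V$. The bundle $L^\perp\cap K_\delta^\perp$ consists of the vectors $(v,v+\frac12\delta^*v,\delta^*v)$. Such a vector maps to $(1+\delta^*)v$ in $L^\perp/L$, and to $(1+\delta+\frac12\delta\delta^*)v$ under $\pi_\delta$. So this time the isometry is $h$.

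Hence some lift of $h$ to $S$ is equivalent to the identity. The given lift differs from it by a unit.
\end{proof}

\begin{defn}\label{defn:spinc}
A \emph{spin$^c$ structure} is a graded coherent sheaf $M$ on $\sX_\red$, together with a smooth cover of $\sX_\red$ by spinor charts and isomorphisms $S/IS\cong M_U$. The transition maps are required to be induced, \'etale locally, by chains.
\end{defn}

A spin$^c$ structure orients $\sQ$. For a saturation over a reduced $W$, the quotients $S/JS$ of $M_W$ form a global spinor module $\bar S$ for $\bar V$.

The sheaf $M$ has nonzero fibres on a reduced base, so a unit which acts trivially on it equals $1$. By Proposition \ref{prop:loops}, the isomorphism that a chain induces on $\HH_S(\sF)$ depends only on its effect on $M$. So the $\HH_S(\sF)$ glue to a graded coherent sheaf $\HH(\sF)$. The exact hexagons of a short exact sequence glue as well. By Lemma \ref{lem:devissage}(1) we obtain
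\[
0^!:\GG_0(\fC)\to\GG_0(\sX),\qquad[\sF]\mapsto[\HH(\sF)],
\]
which commutes with smooth base change on $\sX$. We define $f^!=0^!\circ\spe_f$ and $\sO^\vir=f^![\sO_\sY]=0^![\sO_\fC]$.

\begin{prop}\label{prop:K}
Let $p:W\to\sX$ be proper and representable, with $W$ reduced. For a saturation over $W$, an admissible $\bar Z$ and $\beta\in\GG_0(\bar Z)$, we have
\[
0^!(p_*\rho^*\beta)=p_*\,\ke(\bar S,s)\beta .
\]
\end{prop}

\begin{proof}
Let $\beta=[\sG]$. Automorphisms over $W$ act trivially on $\rho^*\sG$. By flat base change, the sheaves $\sF^j=R^jp_*\rho^*\sG$ are therefore coarse. Let $\mathcal R$ be the derived pushforward to $\sX$ of the periodic complex $\sHom(\bar S,\sG)$. This pushforward has finite cohomological dimension. The spectral sequence that starts with the direct images of the cohomology sheaves gives $[H(\mathcal R)]=p_*\ke(\bar S,s)\beta$.

In a spinor chart, \eqref{eq:koszul} with $K=J$ identifies $\mathcal R$ with the pushforward of $\sHom(S,(\rho^*\sG)_Z)$. This gives a second spectral sequence, with $E_2=\bigoplus_j\HH_S(\sF^j)$ and abutment $H(\mathcal R)$. It is functorial for reductions. The chains which glue $M$ induce the gluing maps on $E_2$. They also glue $\bar S$, so they induce the identity on the abutment. Thus the spectral sequence is global, and $[H(\mathcal R)]=\sum_j(-1)^j[\HH(\sF^j)]$.
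\end{proof}

\subsection{Virtual fundamental class and virtual Todd class}
Given a spin$^c$ structure and a saturation over a reduced $W$, put
\begin{equation}\label{eq:Theta}
\Theta(\sJ)=\Td(B)^{-1}\,\theta(\bar S).
\end{equation}
This class is compatible with pullback. By \eqref{eq:theta} and \eqref{eq:nested}, $\Theta(\sJ_1)=\Theta(\sJ)$ whenever $\sJ_1\subset\sJ$.

\begin{prop}\label{prop:chow}
Let $X$ be a DM stack over $\sX$. Let $p:W\to X$ range over the proper representable maps from reduced stacks with a saturation $\sJ$.
\begin{enumerate}
\item If $\sQ_X$ is oriented, there is a unique graded map $0^!:\CA_*(\fC_X)\to\CA_*(X)$ with
\begin{equation}\label{eq:gysin}
0^!(p_*\rho^*z)=p_*\se(\bar V,s)z
\end{equation}
for all admissible $\bar Z$ and all $z\in\CA_*(\bar Z)$.
\item Given $M$, there is a unique operator $\Td(\sQ,M)$ on $\CA_*(X)$ with
\begin{equation}\label{eq:Td}
\Td(\sQ,M)\cap p_*z=p_*(\Theta(\sJ)\cap z)\quad\text{for all }z\in\CA_*(W).
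\end{equation}
\end{enumerate}
Both commute with smooth pullback and with Chern classes of perfect complexes on $X$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:model}, Lemma \ref{lem:cycles} applies to $\fC_X$. Define $0^![\fZ_0]=p_*\se(\bar V,s)[\bar Z]$ using the standard model of $\fZ_0$. We first check \eqref{eq:gysin} for cycles. We may assume that $W$ and $\bar Z$ are integral, that $\bar Z$ dominates $W$, and that $z=[\bar Z]$. By base change and Lemma \ref{lem:euler}, neither side changes under the following moves.
\begin{itemize}
\item[(a)] If $\sJ$ is pulled back along a proper $X$-morphism $W\to W'$, replace $z$ by its pushforward.
\item[(b)] If $\sJ_1\subset\sJ$, replace $\sJ$ by $\sJ_1$ and $\bar Z$ by its preimage in $K^\perp\subset\bar V_1$.
\end{itemize}
Use (a) backwards to pass to $\tilde W$, and then (b) to make the saturation minimal. Next use (a) for the map $\tilde W\to\widetilde{p(W)}$ of Lemma \ref{lem:model}(1). The result is a multiple of a standard model, for which \eqref{eq:gysin} is the definition.

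A rational function on $\fZ_0$ comes from its standard model $\bar Z$, as $\rho$ is generically a gerbe. Its divisor is therefore $p_*\rho^*$ of a principal divisor, and $0^!$ kills it by \eqref{eq:gysin}. This proves (1).

For (2), define the operator on an integral $W\subset X$ by \eqref{eq:Td} for $\tilde W\to X$. The same three moves, with the projection formula and $\Theta(\sJ_1)=\Theta(\sJ)$, prove \eqref{eq:Td} for all cycles. Principal divisors lift to $\tilde W$, so the operator respects rational equivalence. The last assertion follows from the two characterizing formulas.
\end{proof}

Letting $X$ vary, we obtain $0^!:\CA_*(\fC)\to\CH_*(\sX)$ and an operator $\Td(\sQ,M)$ on $\CH_*(\sX)$. We define $f^!=0^!\circ\spe_f:\CA_*(\sY)\to\CH_*(\sX)$. For $\sY$ of pure dimension, $[\sX]^\vir=f^![\sY]=0^![\fC]$.

\subsection{Existence of spin$^c$ structures}

\begin{prop}\label{prop:hyp}
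A hyperbolic theory has the canonical spin$^c$ structure $M=\Lambda^\bullet\Ob|_{\sX_\red}$. The resulting virtual classes are the usual ones of \cite{BF,Le,CL,KS}. In Example \ref{ex:sym}, $[\sX]^\vir$ is the class of \cite{OT,Pa}.
\end{prop}

\begin{proof}
In a hyperbolic chart take $S=\Lambda^\bullet O$, so that $S/IS=\Lambda^\bullet\Ob$. Two surjections $O_j\to\Ob$ are locally dominated by a bundle $O_3$ which surjects onto $O_1\times_{\Ob}O_2$. The maps $O_3\to O_j$ are reductions inducing the identity on $\Lambda^\bullet\Ob$. So $M$ is a spin$^c$ structure.

The complex $\sHom(S,\sF_C)$ is the Koszul complex of the zero section of $O$, and our gluing is the gluing by common roofs of \cite{KS}. For a perfect theory with vector bundle stack $\mathfrak E$, one can take $O_3=O_1\times_{\mathfrak E}O_2$. Then $\HH(\sF)$ is the cohomology of the derived restriction of $\sF$ to the zero section of $\mathfrak E$.

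The cited Gysin maps on cycles commute with proper pushforward. They can therefore be computed on a quasi-projective cover $W$ with a global chart, where they send $[\fZ]$ to $e(O,s)[Z]$, respectively $\se(V,s)[Z]$. By Lemma \ref{lem:euler}, this equals $\se(\bar V,s)[\bar Z]$.
\end{proof}

\begin{remk}\label{rem:char2}
For hyperbolic theories, the constructions above work in characteristic $2$ if only hyperbolic charts are used. All the bundles $\bar V$ are then hyperbolic, and $\se$ is an ordinary Euler class.

Proposition \ref{prop:loops} is replaced by the following argument. Koszul homology is functorial for all linear maps $O\to O'$ over $\Ob$. Two such maps $a_0,a_1$ are the composites of $(o,o')\mapsto a_0o+(a_1-a_0)o'$ with the sections $(1,0)$ and $(1,1)$ of the first projection $O\oplus O\to O$. That projection is a reduction, so $a_0$ and $a_1$ induce the same map.
\end{remk}

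\begin{prop}\label{prop:gerbe}
\begin{enumerate}
\item A spin$^c$ structure has a determinant line bundle $\sD_M$ on $\sX_\red$, locally $\sL_S\otimes\det T^\vee$. For any saturation over a reduced $W$, we have $c_1(\sD_M|_W)=c_1(\sL_{\bar S})+c_1(B)$.
\item If $\sQ$ is oriented, there is a canonical $\mu_2$-gerbe $\hat\sX\to\sX$ on which $\sQ$ has a spin$^c$ structure with the given orientation and with trivial $\sD_M$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathfrak t_x=\ker(T_x\to V_x)$, the relative tangent space of $f$. By \eqref{eq:red}, the fibre of $\sL_S\otimes\det T^\vee$ at $x$ is $\sL_{M_x}\otimes\det\mathfrak t_x^\vee$. This defines transition maps pointwise. Since the base is reduced, we only have to see that they are regular.

Along a reduction this follows from \eqref{eq:red}. Two presentations in one chart give locally isomorphic maps $N\to\fN$. Their relative tangent bundles $T$ are then isomorphic, compatibly with $V$ and the $\mathfrak t_x$. So $\sD_M$ exists. The bundle $\sL_{\bar S}\otimes\det B$ has the same local description, and pointwise the same transition maps up to sign. The squares of the two line bundles are thus isomorphic, which gives (1).

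By Lemma \ref{lem:lift} and Proposition \ref{prop:loops}, the local spin$^c$ structures with a given orientation form a $\mathbb G_m$-gerbe, whose morphisms are the maps locally induced by chains. A unit $\lambda$ acts on $\sD_M$ by $\lambda^2$. Hence the pairs $(M,\sD_M\cong\sO)$ form a $\mu_2$-gerbe over $\sX_\red$. It extends uniquely to $\sX$ because $\mu_2$ is \'etale.
\end{proof}

The map $\hat\sX\to\sX$ is \'etale, so $\sQ$ is an obstruction theory for $\hat\sX\to\sY$. Pullback identifies $\CH_*(\sX)$ with $\CH_*(\hat\sX)$.

\section{Virtual classes and the Riemann-Roch map}\label{sec:main}

\begin{thm}\label{thm:main}
Let $f:\sX\to\sY$ be of DM type, with a quadratic obstruction theory $\sQ$ and a spin$^c$ structure $M$. For all $\alpha\in\GG_0(\sY)$,
\[
\tau_\sX(f^!\alpha)=\Td(\sQ,M)\cap f^!\tau_\sY(\alpha)\quad\text{in }\CH_*(\sX).
\]
If $\sY$ is smooth, then $\tau_\sX(\sO^\vir)=\Td(\sQ,M)\cdot f^*\Td(T_\sY)\cap[\sX]^\vir$.
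\end{thm}

\begin{proof}
We compare the two theories first under specialization and then under $0^!$.

Step 1: Let $\tilde\alpha\in\GG_0(\fM_f)$ extend the pullback of $\alpha$. The tangent bundle of $\mathbb G_m$ and the normal bundle of $\fC$ in $\fM_f$ are trivial. By Theorem \ref{thm:khan}(2), $\tau(\tilde\alpha)$ extends the pullback of $\tau(\alpha)$, and $\tau(i^*\tilde\alpha)=i^*\tau(\tilde\alpha)$. Hence
\begin{equation}\label{eq:sp}
\tau\circ\spe_f=\spe_f\circ\tau .
\end{equation}
It remains to prove that
\begin{equation}\label{eq:cone}
\tau(0^!\eta)=\Td(\sQ,M)\cap0^!\tau(\eta)\quad\text{for }\eta\in\GG_0(\fC).
\end{equation}

Step 2: We must check \eqref{eq:cone} after pullback along each smooth $u:X\to\sX$ with $X$ a DM stack. Both maps $0^!$ and the operator $\Td(\sQ,M)$ commute with $u^*$. Moving $u^*$ past $\tau$ introduces the same factor $\Td(T_u)^{-1}$ on both sides. So it suffices to prove \eqref{eq:cone} for $\fC_X\to X$.

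Step 3: By Lemma \ref{lem:devissage}(2) we may take $\eta=p_*\rho^*\beta$. Then
\begin{align*}
\tau(0^!\eta)&=^1p_*\tau\bigl(\ke(\bar S,s)\beta\bigr)\\
&=^2p_*\bigl(\Theta(\sJ)\cap\se(\bar V,s)(\Td(B)\cap\tau\beta)\bigr)\\
&=^3\Td(\sQ,M)\cap0^!\,p_*\rho^*(\Td(B)\cap\tau\beta)\\
&=^4\Td(\sQ,M)\cap0^!\tau(\eta).
\end{align*}
Here $=^1$ is Proposition \ref{prop:K}, $=^2$ is Lemma \ref{lem:bundleRR} with \eqref{eq:Theta}, and $=^3$ is Proposition \ref{prop:chow}. The equality $=^4$ is Theorem \ref{thm:khan}, since $T_\rho$ is the pullback of $B$.

For smooth $\sY$ we have $\tau(\sO_\sY)=\Td(T_\sY)\cap[\sY]$. As $f^!$ commutes with Chern classes, the last assertion follows.
\end{proof}

\begin{cor}\label{cor:cases}
Theorem \ref{thm:main} specializes as follows. Parts (1) and (2) hold over any field.
\begin{enumerate}
\item For a perfect obstruction theory $E^\bullet$, we have $\Td(\sQ,M)=\Td(E^{\bullet\vee})$.
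\item For an almost perfect obstruction theory, let $W\to\sX$ be an integral DM stack on which the first nonzero Fitting ideal of $\Ob_W$ is invertible. Then $\Td(\sQ,M)$ acts on $\CA_*(W)$ as $\Td((\Omega_f|_W)^\vee)\Td(\Ob_W)^{-1}$. This determines $\Td(\sQ,M)$.
\item In Example \ref{ex:sym}, we have $\Td(\sQ,M)=\Td(E^{\bullet\vee})^{1/2}\exp(-c_1(\sD_M)/2)$. In particular, if $E^\bullet$ is oriented and $\sY$ is smooth, the virtual structure sheaf of $\hat\sX$ satisfies
\[
\tau(\sO^\vir)=\Td(E^{\bullet\vee})^{1/2}\cdot f^*\Td(T_\sY)\cap[\sX]^\vir .
\]
\end{enumerate}
\end{cor}

\begin{proof}
For hyperbolic theories, Remark \ref{rem:char2} makes the proof of Theorem \ref{thm:main} valid in every characteristic. In this case $\bar V=\bar O\oplus\bar O^\vee$ with $\bar O=O/J$, and $\theta(\bar S)=\Td(\bar O)^{-1}$.

Every integral DM stack has a proper generically finite cover by a quasi-projective variety. So for (1) and (3) it suffices, by \eqref{eq:Td}, to compute $\Theta(\sJ)$ on a variety $W$ where $E^\bullet$ has a global resolution. There $[B]=[J]-[T]$. In case (1) we get $\Theta(\sJ)=\Td(T)\Td(O)^{-1}$. In case (3), Proposition \ref{prop:gerbe} gives
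\[
\Theta(\sJ)=\Td([\bar V]+[B]+[B^\vee])^{-1/2}\exp(-c_1(\sD_M)/2),
\]
and $[\bar V]+[B]+[B^\vee]=[V]-[T]-[T^\vee]=-[E^{\bullet\vee}]$.

In case (2), Cramer's rule shows that the kernel of $T\to O$ and the saturation $J$ of its image are subbundles. So $H^{-1}(B)=(\Omega_f|_W)^\vee$ and $H^0(B)=\ker(\Ob_W\to\bar O)$ are perfect, and the formula follows. Any integral stack acquires the required property after blowing up the Fitting ideal.
\end{proof}

\begin{cor}[Virtual Grothendieck-Riemann-Roch]
In Theorem \ref{thm:main}, let $\sY$ be smooth and let $h:\sX\to\sZ$ be a proper representable map to a smooth stack. For every perfect complex $P$ on $\sX$,
\[
\ch\bigl(h_*(P\otimes\sO^\vir)\bigr)\Td(T_\sZ)\cap[\sZ]=h_*\bigl(\ch(P)\Td(\sQ,M)f^*\Td(T_\sY)\cap[\sX]^\vir\bigr).
\]
\end{cor}

\begin{proof}
By Theorems \ref{thm:khan} and \ref{thm:main}, both sides equal $\tau_\sZ(h_*(P\otimes\sO^\vir))$.
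\end{proof}

\section{Virtual structure sheaf and fixed loci}\label{sec:fixed}

In this section $k=\C$ and Chow groups have complex coefficients. Let $f:X\to Y$ be a $G$-morphism of separated algebraic spaces, with an equivariant quadratic obstruction theory $\sQ$ and spin$^c$ structure $M$. Fix a semisimple $g\in G$. The closure $D$ of $\langle g\rangle$ is diagonalizable and central in $Z_g$, and a character of $D$ is determined by its value at $g$. Put $F=X^g$, with ideal sheaf $\sI$. The superscripts $\fix$ and $\mov$ denote the parts of trivial and of nontrivial $D$-weight. Recall that $(\sI/\sI^2)^\fix=0$.

\subsection{The Riemann-Roch map at $g$}
For a stack $\fS$ with $D$-action, put $\GG^g(\fS)=\GG_0([\fS/D])\otimes_{R(D)}\C$, where characters are evaluated at $g$. For a separated algebraic space $\fS$, Thomason's localization theorem \cite[Th\'eor\`eme 2.1]{Th92} implies that the pushforward
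\[
\GG_0(\fS^g)_\C=\GG^g(\fS^g)\to\GG^g(\fS)
\]
is bijective.

Let $U$ be an open subset of a representation $R$ of $Z_g$ on which $Z_g$ acts freely. The group $D$ acts on $X_U=X\times^{Z_g}U$ through $X$, with fixed locus $F_U$. As $U$ varies, the composites
\[
\GG_0(G,X)\to\GG^g(X_U)\cong\GG_0(F_U)_\C\xrightarrow{\ \Td(R)^{-1}\cap\,\tau\ }\CA_*(F_U)
\]
define $\tau^g_X:\GG_0(G,X)\to\CH^{Z_g}_*(F)$. Thus $\tau^g_X$ restricts to $Z_g$, localizes to $F$, twists by $g$ and applies $\tau^{Z_g}_F$. For a proper action it is, up to Morita equivalence, the component at $g$ of the map $I\tau^G_X$ of \cite{RS}.

\subsection{The obstruction theory of the fixed locus}

\begin{lem}\label{lem:fixed}
The sheaf $\sQ^\fix\subset\sQ_F$ is a $Z_g$-equivariant quadratic obstruction theory for $f^g:F\to Y^g$.
\end{lem}

\begin{proof}
Take a minimal chart over the henselization of $F$ at a closed point $x$. By Lemma \ref{lem:lift}, the action of $g$ on $\sQ_F$ lifts to an isometry $h$ preserving $I$. By Hensel's lemma, the eigenspace decomposition of $h_x$ lifts to $V=\bigoplus V_\lambda$, with projectors that are polynomials in $h$. They preserve $I$ and $I^\perp$ and induce the weight decomposition of $\sQ_F$. Moreover $V_\lambda\perp V_\mu$ unless $\lambda\mu=1$. So $\sQ_F$ has $D$-equivariant charts \'etale locally, and $\sQ^\fix=\sH(V^\fix,I^\fix)$.

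The element $g$ acts on $M_x$ by an even map, so it has determinant $1$ on $\sQ_x=V_x$. Hence $V_{-1}$ has even rank, and so does $V^\fix$.

The stack $\fN_f|_F$ and the cone $N$ are the products of their weight components. Replace $N\to\fN_f|_F$ by its weight-preserving part. This lifts the same map to $\sQ$, so it is locally isomorphic to the original presentation. Thus $\fN_f|_F=[N/T]$ equivariantly.

The fixed parts of $\LL_{F/X}$ and $\LL_{Y^g/Y}$ lie in degrees $\le-2$. Hence so does the cone of $(\LL_f|_F)^\fix\to\LL_{f^g}$. It follows that $\fN_{f^g}\to[N^\fix/T^\fix]$ is a closed immersion, which is condition (1) of Definition \ref{defn:qot}. Condition (2) holds because $\fC_{f^g}$ maps to $\fC_f$.
\end{proof}

For an equivariant bundle $P=\bigoplus P_\chi$ on a space with trivial $D$-action, put
\[
\ch^g(P)=\sum_\chi\chi(g)\ch(P_\chi),\qquad\Td^g(P)=\frac{\Td(P^\fix)}{\ch^g\lambda_{-1}(P^{\mov\vee})} .
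\]
The class $\Td^g$ is multiplicative, so it extends to perfect complexes.

Suppose that $\sQ^\fix$ is oriented, and let $\sJ$ be a $D$-invariant saturation of $\sQ$ over a reduced $W\to F$. On a $\mu_2$-gerbe over $W$, the oriented bundle $\bar V^\fix$ has a spinor module $S_1$. There $\bar S=S_1\otimes S_2$, where $S_2$ is an equivariant spinor module for $\bar V^\mov$. Define operators on $\CA_*(W)$ by
\[
\theta^g(\bar S)=\theta(S_1)\ch^g[S_2^\vee],\qquad\Theta^g(\sJ)=\Td^g(B)^{-1}\theta^g(\bar S).
\]
They do not change when $S_1$ is twisted by a line bundle. By \eqref{eq:red}, \eqref{eq:theta} and \eqref{eq:nested}, we have $\Theta^g(\sJ_1)=\Theta^g(\sJ)$ for $\sJ_1\subset\sJ$. Minimal saturations are invariant. So the proof of Proposition \ref{prop:chow}(2) gives an operator $\Td^g(\sQ,M)$, characterized by \eqref{eq:Td} with $\Theta^g$ in place of $\Theta$. Working on the spaces $F_U$ makes it $Z_g$-equivariant.

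The next lemma is an analogue of the orientability of fixed sets in spin manifolds \cite{BT}.

\begin{lem}\label{lem:orient}
The theory $\sQ^\fix$ has a $Z_g$-equivariant orientation.
\end{lem}

\begin{proof}
Let $F'\to F$ be the double cover of orientations. For a point of $F'$ over $x$, let $c\in\C$ be the value of $\Theta^g$ on the zero saturation over that point. The semisimple element $g$ of $SO(\sQ_x^\mov)$ preserves a Lagrangian and has no eigenvalue $1$. So $c\ne0$ by \eqref{eq:red}.

On the model $\tilde W$ of an irreducible component $W$ of $F'$, the function $c$ is the degree zero part of $\Theta^g$. Hence $c$ is locally constant. It is $Z_g$-invariant, and it changes sign with the orientation. So $\{0\le\arg c<\pi\}$ is an invariant section of $F'\to F$.
\end{proof}

\subsection{The formula at $g$}

\begin{thm}\label{thm:fixed}
For any equivariant orientation of $\sQ^\fix$ and all $\alpha\in\GG_0(G,Y)$,
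\[
\tau^g_X(f^!\alpha)=\Td^g(\sQ,M)\cap(f^g)^!\tau^g_Y(\alpha)\quad\text{in }\CH_*^{Z_g}(X^g).
\]
\end{thm}

\begin{proof}
The map $\fC_{f^g}\to\fC_f$ need not be proper. We compactify it by a blow-up and show that the boundary contributes nothing at $g$.

All the constructions commute with the base change $X_U\to Y_U$. So we may replace $f$ by this map, keep only the action of $D$, and work in $\CA_*(F)$. By Thomason's theorem, we may assume that $\alpha$ is the pushforward of some $\beta\in\GG_0(Y^g)$.

Step 1: Put $X'=X\times_YY^g$. Then $\fM_{X'/Y^g}$ is a closed substack of $\fM_f$. Let $\tilde\fM$ be its blow-up along the preimage of $F$ in the special fibre. Let $\tilde\fC$ be the special fibre of $\tilde\fM$, with its proper map $b:\tilde\fC\to\fC_f$. Let $\ell$ be the ideal of the exceptional divisor. The function $t$ defines an invariant section $\sigma$ of $\ell$.

The open substack $\{\sigma\ne0\}$ of $\tilde\fM$ is $\fM_{f^g}$. To see this, embed $X'$ locally in a scheme $A$ smooth over $Y^g$, and let $\mathfrak a\subset\mathfrak b$ be the ideals of $X'$ and $F$. The deformation space has coordinate ring $\sO_A[t,\mathfrak a/t]$, and the centre has ideal $(t,\mathfrak b)$. The chart of the blow-up where $t$ generates this ideal has ring $\sO_A[t,\mathfrak b/t]$, as required.

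Extend the pullback of $\beta$ from $Y^g\times\mathbb G_m$ to an equivariant class $\tilde\beta$ on $\tilde\fM$, and put $\xi=i^*\tilde\beta\in\GG^g(\tilde\fC)$. Then
\begin{equation}\label{eq:xi}
b_*\xi=\spe_f(\alpha),\qquad\xi|_{\fC_{f^g}}=\spe_{f^g}(\beta),\qquad\ell\cdot\xi=\xi .
\end{equation}
The last equality holds because $(1-\ell)\tilde\beta$ is supported on the special fibre and $i^*i_*=0$.

Step 2: We claim that the last two conditions in \eqref{eq:xi} determine $\xi$. On $\{\sigma=0\}$, the line bundle $\ell$ is a quotient of the pullback of $\sI$. Stratify $X$ by invariant affine schemes, each contained in $F$ or disjoint from it. Such strata exist: apply the generic slice theorem \cite[Proposition 4.10]{Th86} to the identity component of $D$, and intersect finitely many translates. On each stratum, the pullback of $\sI$ is generated by sections of nontrivial weight.

So $\{\sigma=0\}$ has a finite stratification on whose strata $\ell$ is a nontrivial character. By localization, $\GG^g(\{\sigma=0\})$ is killed by $\Phi(\ell)$ for a polynomial $\Phi$ with $\Phi(1)\ne0$. The difference $\eta$ of two solutions comes from this group and satisfies $\ell\eta=\eta$. Thus $\Phi(1)\eta=\Phi(\ell)\eta=0$, which proves the claim.

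Step 3: By Lemma \ref{lem:devissage}(2) for $f^g$, we can write
\[
\spe_{f^g}(\beta)=\sum p_*\rho_1^*\gamma,\qquad\gamma\in\GG_0(\bar Z).
\]
Here $p:W\to F$, the space $\bar Z$ is integral and dominates $W$, and $\rho_1:\fZ_1\to\bar Z$ is the torsor attached to $\sQ^\fix$. By Lemma \ref{lem:model} and Chow's lemma, we may assume that $W$ is quasi-projective and carries a minimal saturation $\sJ$ of all of $\sQ$. Then $\sJ^\fix$ is the minimal saturation of $\sQ^\fix$, and $\bar Z\subset\bar V^\fix$.

The subspace $\bar Z$ is also admissible in $\bar V$. Indeed, its preimage in a chart is $Z_1\times J^\mov$, which lies in $C$ over the dense open set where $T^\mov\to J^\mov$ is onto. The corresponding torsor is
\[
\rho:\fZ=\fZ_1\times_W\fB^\mov\to\bar Z,
\]
and $b$ maps $\fZ_1$ to $\fZ$ by the zero section. As $W$ is quasi-projective, $\fB^\mov=[J'/T']$ for equivariant bundles $J',T'$ without fixed part. Put $\nu=\lambda_{-1}(J'^\vee)/\lambda_{-1}(T'^\vee)$. The denominator acts on $\GG^g(\bar Z)$ as a nonzero scalar plus a nilpotent operator, so it is invertible.

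Let $\fS$ be the closure of $\fZ_1$ in $\tilde\fC\times_XW$. It is proper over $\fZ$. Let $\fS'\to\fS$ be the base change of the affine bundle $\fZ_1\times_WJ'\to\fZ$. The open part $\{\sigma\neq0\}$ of $\fS'$ is $\fZ_1\times_WT'$. Its zero section is closed in $\fS'$, because it maps isomorphically to the zero section of $\fZ_1\times_WJ'$, over which $\fS'$ is separated. Push $\rho_1^*(\gamma/\lambda_{-1}(T'^\vee))$ forward from this zero section to obtain
\[
\xi_\gamma\in\GG^g(\fS')=\GG^g(\fS).
\]
We have $\ell\xi_\gamma=\xi_\gamma$, since $\sigma$ trivializes $\ell$ along the zero section. The Koszul resolutions of the zero sections of $T'$ and $J'$ give $\xi_\gamma|_{\fZ_1}=\rho_1^*\gamma$ and $b_*\xi_\gamma=\rho^*(\nu\gamma)$. By Step 2, $\xi=\sum p_*\xi_\gamma$. Therefore
\begin{equation}\label{eq:loc}
\spe_f(\alpha)=\sum p_*\rho^*(\nu\gamma)\quad\text{in }\GG^g(\fC_f).
\end{equation}

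Step 4: By \eqref{eq:loc} and Proposition \ref{prop:K} for $W\times BD\to[X/D]$, we have $f^!\alpha=\sum p_*\ke(\bar S,s)(\nu\gamma)$. This class is already pushed forward from $F$. On $\bar Z$ the section $s$ lies in $\bar V^\fix$. So $\ke(\bar S,s)=[S_2^\vee]\cdot\ke(S_1,s)$ on the gerbe where $S_1$ exists. Now
\begin{align*}
\tau^g_X(f^!\alpha)&=^1\sum p_*\bigl(\theta^g(\bar S)\ch^g(\nu)\cap\se(\bar V^\fix,s)\tau\gamma\bigr)\\
&=^2\sum p_*\bigl(\Theta^g(\sJ)\cap\se(\bar V^\fix,s)(\Td(B^\fix)\cap\tau\gamma)\bigr)\\
&=^3\Td^g(\sQ,M)\cap0^!\,\tau\Bigl(\sum p_*\rho_1^*\gamma\Bigr)\\
&=^4\Td^g(\sQ,M)\cap(f^g)^!\tau(\beta).
\end{align*}
Here $=^1$ is Lemma \ref{lem:bundleRR} on the gerbe, and $=^2$ holds because $\ch^g(\nu)=\Td^g(B^\mov)^{-1}$. The equality $=^3$ follows from Theorem \ref{thm:khan} and \eqref{eq:gysin} for $\sQ^\fix$, and $=^4$ is \eqref{eq:sp} for $f^g$. Since $\tau(\beta)=\tau^g_Y(\alpha)$, the proof is complete.
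\end{proof}

\begin{cor}
Let $Y=\Spec\C$, and let $\mathfrak z$ be the Lie algebra of $Z_g$. Then
\[
\tau^g_X(\sO^\vir)=\Td^g(\sQ,M)\Td(\mathfrak z)^{-1}\cap[X^g]^\vir .
\]
If $X$ is complete and $P$ is a $G$-equivariant vector bundle, then
\[
\operatorname{tr}\bigl(g\mid\chi(X,P\otimes\sO^\vir)\bigr)=\int_{[X^g]^\vir}\ch^g(P)\Td^g(\sQ,M).
\]
For a perfect obstruction theory $E^\bullet$, with the hyperbolic orientation of $\sQ^\fix$, we have $\Td^g(\sQ,M)=\Td^g(E^{\bullet\vee}|_{X^g})$.
\end{cor}

\begin{proof}
The first formula is Theorem \ref{thm:fixed} for $\alpha=1$. For the second, forget the $Z_g$-action, multiply by $\ch^g(P)$ and push forward to a point. For the last, $\bar S=\Lambda^\bullet\bar O$ gives $\theta^g(\bar S)=\Td^g(\bar O)^{-1}$, and we conclude as in Corollary \ref{cor:cases}(1).
\end{proof}

\end{document}
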